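# A polynomial time approximation scheme for single face shortest vertex-disjoint paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** The min-sum vertex-disjoint paths problem asks for disjoint paths of least total length that join $k$ given pairs of terminals. Colin de Verdière and Schrijver asked about its complexity in planar graphs whose terminals share a face. The published algorithms for this case either restrict the order of the terminals or take time exponential in $k$.

We give a deterministic polynomial time approximation scheme for undirected planar graphs with any number of terminal pairs, in any order, on a common face. The scheme extends to terminals on any fixed number of faces.

## 1 Introduction

Let $G$ be a graph with edge lengths and terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$. A *solution* is a set of $k$ vertex-disjoint paths, the $i$th joining $s_i$ to $t_i$. In undirected graphs, a solution can be found in polynomial time when $k$ is fixed [RS95]. For unbounded $k$ this is NP-hard even in planar graphs [MP93], but it is again polynomial when a fixed number of faces cover the terminals [Sch91].

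The *min-sum* problem asks for a solution of least total length, which we denote by OPT. In undirected graphs, Björklund and Husfeldt solved it for two pairs and unit lengths by a randomized algorithm [BH19]. Zhao and Xiao recently solved it for every fixed $k$, with exponent $2^{O(k^2)}$ [ZX26].

Much of the planar work concerns unbounded $k$. Colin de Verdière and Schrijver solved the case of sources on one face and sinks on another, and asked what happens when all terminals share a face [CS11]. The order $s_1,\dots,s_k,t_k,\dots,t_1$ is a minimum-cost flow problem. Borradaile, Nayyeri and Zafarani handled the order $s_1,t_1,\dots,s_k,t_k$ in $O(kn^5)$ time [BNZ15]. For arbitrary orders, Kobayashi and Sommer treated $k\le3$ [KS10], and Datta, Iyer, Kulkarni and Mukherjee gave a $2^{O(k)}n^{O(1)}$ time algorithm for polynomially bounded lengths [DIKM18]. Chakraborty and Datta extended their method, for fixed $k$, to two faces that each carry an odd number of terminals [CD25].

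We show that an arbitrarily small relative error removes the restrictions on both the number and the order of the terminals. Let $n$ be the number of vertices, let $L$ be the bit length of the input, and let $0<\varepsilon\le1$.

**Theorem 1.1.** *Let $G$ be an undirected plane graph with nonnegative rational lengths and all terminals on one face. In deterministic time $n^{O(1/\varepsilon)}L^{O(1)}$, one can find a solution of length at most $(1+\varepsilon)\mathrm{OPT}$ or determine that no solution exists.*

**Theorem 1.2.** *If the terminals lie on $p$ faces, the same can be done in time $n^{O(p^2/\varepsilon)}L^{O(1)}$.*

We know of no earlier polynomial time approximation scheme, even for $p=1$. This paper does not decide the exact complexity of the problem.

**Approach and earlier ideas.** Following Schrijver [Sch94], we encode paths by labeling the faces with nodes of a tree. A half-integral relaxation leaves at most two labels for each face. This step is essentially an instance of Hirai's theory of convex functions on trees [Hir15], and we prove what we need directly.

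We solve the resulting Boolean problem by local search. As in [CH12, MR10], the analysis decomposes the difference between the current solution and an optimal one. The decomposition is that of Klein, Plotkin and Rao [KPR93], with distance measured by alternating reachability as in Thorup's work [Tho04].

An improving move can be large, because moving one path can displace many others. We find such moves by dynamic programming in a quotient group, in the manner of Gomory [Gom69]. The key fact is Lemma 4.3: the contribution of a chain of displacements to this group depends only on the two ends of the chain.

**Definitions and assumptions.** The terminals are distinct, and we may take $G$ to be simple and connected. By adding pendant edges of length zero, we give every terminal degree one. We also assume that all lengths $\ell(e)$ are positive. To arrange this, scale them to integers and add $\varepsilon/(4n)$ to each. A $(1+\varepsilon)$-approximation for the new lengths has old length at most $(1+\varepsilon)\mathrm{OPT}+\varepsilon/2$, and hence at most $(1+2\varepsilon)\mathrm{OPT}$ by integrality. Until Section 6, the terminals are on the outer face.

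## 2 Preliminaries

**Planarity.** Draw $G$ in a closed disc whose boundary it meets exactly in the terminals. A *face* is a component of the disc minus $G$. Each of the $2k$ boundary arcs lies in its own face, called a *boundary face*. Two faces are *neighbors* if they share a vertex. A *dual path* moves between faces across edges.

**The terminal tree.** If two pairs interleave on the boundary, there is no solution. Otherwise, join the pairs by disjoint chords. Let $T$ be the tree with a *node* for each piece of the disc and an edge for each chord.

We regard $T$ as a metric space with unit-length edges and distance $d$. Nodes and edge midpoints are *half-integral* points. For an edge $j$ with an end $a$, the *branch* $T(a,j)$ is the component of $T-a$ that contains the interior of $j$.

**Labelings.** Each face $f$ has a subtree $T_f$ of allowed labels. For a boundary face, $T_f$ is the node whose piece contains its arc. For other faces, $T_f=T$. A *labeling* $g$ chooses points $g(f)\in T_f$ such that $d(g(f),g(f'))\le1$ for all neighbors $f,f'$. Its cost is
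$$\operatorname{cost}(g)=\sum_{e\in E(G)}\ell(e)\,d\bigl(g(f_e),g(f'_e)\bigr),$$
where $f_e,f'_e$ are the faces on the two sides of $e$. A labeling is *integral* if all its labels are nodes.

**Digraphs.** A vertex set in a digraph is *closed* if no arc leaves it. The *zigzag distance* between two vertices is the least number of directed paths, each traversed forward or backward, that form a walk between them.

## 3 Structural properties

### 3.1 Optimal labelings

**Lemma 3.1.** *Every solution gives an integral labeling whose cost is its length. From an integral labeling $h$, one can compute a solution of length at most $\operatorname{cost}(h)$.*

*Proof.* The paths of a solution cut the disc into parts arranged like the pieces between the chords. Label each face by its part. The faces at a vertex lie in one part, or in the two parts beside the path through that vertex. So this is a labeling, and its cost is the length of the solution.

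Conversely, let $E_j$ consist of the edges whose two faces have labels on opposite sides of the tree edge $j$. The vertices of odd degree in $E_j$ are exactly the ends of chord $j$, so $E_j$ contains a path between them. The labels around a vertex span at most one edge of $T$. Hence the subgraphs $E_j$ are vertex-disjoint, and their total length is $\operatorname{cost}(h)$. ∎

**Lemma 3.2.** *In polynomial time, one can find a half-integral labeling of minimum cost among all labelings, or determine that there is no labeling.*

*Proof.* The transportation distance between two probability distributions on the nodes is
$$\operatorname{em}(\mu,\nu)=\sum_j|\mu(V_j)-\nu(V_j)|,$$
where $V_j$ is the set of nodes on one side of $j$. Replace each label by a distribution on the nodes of $T_f$, and replace $d$ by $\operatorname{em}$. This gives a linear program. It is a relaxation, because a point on an edge can be represented by the corresponding convex combination of the two ends, and this preserves distances.

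Solve the program, and replace each distribution $\mu$ by its barycenter, the point $\xi$ minimizing $\sum_a\mu(a)d(\xi,a)^2$. The barycenter lies in $T_f$ and is found by minimizing a quadratic on each edge. In any complete CAT(0) space, and so in a finite tree, the distance between two barycenters is at most the transportation distance [Stu03, Theorem 6.3]. We thus obtain a labeling of minimum cost.

Now choose $\theta$ uniformly in $(0,1/2)$. Round each label at distance less than $\theta$ from a node to that node, and round every other label to the midpoint of its edge. Any two labels lie on a path of $T$, which we identify with a real interval whose integers are the nodes. There the rounding is monotone, commutes with integer shifts, and preserves each point in expectation. It therefore preserves the constraints and the expected cost. We try its $O(n)$ outcomes and keep the cheapest. ∎

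Fix the labeling $g$ given by Lemma 3.2. For the analysis, assume that a solution exists.

**Lemma 3.3.** *Some integral labeling $h^*$ of cost $\mathrm{OPT}$ satisfies $d(g(f),h^*(f))\le1/2$ for every face $f$.*

*Proof.* Among integral labelings of cost OPT, let $h$ minimize $\sum_f d(g(f),h(f))$. Let $A$ be the set of faces with $d(g(f),h(f))\ge1$. For each $f\in A$, move $h(f)$ by $1$ toward $g(f)$, and move $g(f)$ by $1/2$ toward $h(f)$. Call the results $h'$ and $g'$.

For neighbors $f,f'$, let $d_g,d_h,d_{g'},d_{h'}$ be the distances between their labels under the four maps. We claim that
$$d_{g'}\le1,\qquad d_{h'}\le1,\qquad d_{h'}-d_h\le-2(d_{g'}-d_g).\tag{1}$$
Given (1), both new maps are labelings, and
$$\operatorname{cost}(h')-\operatorname{cost}(h)\le-2\bigl(\operatorname{cost}(g')-\operatorname{cost}(g)\bigr)\le0.$$
The choice of $h$ then forces $A=\emptyset$. It remains to prove (1) when $f\in A$.

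Suppose first that $f'\notin A$. Then $d_{h'}=d_h\pm1$ and $d_{g'}=d_g\pm1/2$.

- Let $d_{h'}=d_h+1$. Then $h(f)$ lies between $g(f)$ and $h(f')$. Since $g(f')$ is within $1/2$ of $h(f')$, the point $g(f)$ moves toward $g(f')$, so $d_{g'}=d_g-1/2$. Also $1\ge d_g\ge1+d_h-1/2$, so $d_h=0$.
- Let $d_{h'}=d_h-1$. Only $d_{g'}\le1$ needs proof. If it fails, then $d_g=1$ and $g(f)$ lies between $g(f')$ and $h(f)$. This gives $d(g(f'),h(f))\ge2$, although that distance is at most $1/2+d_h\le3/2$.

Now suppose that $f'\in A$. We show that $d_{h'}=d_h$ and $d_{g'}\le d_g$. Note that moving two points of a tree equally far toward a common point does not increase their distance.

- Let $d_h=0$. Both $h$-labels move along the same edge, since otherwise $d_g\ge2$. Both $g$-labels move toward a common point.
- Let $d_h=1$, with $h(f)=a$ and $h(f')=b$. One of these labels moves along $ab$, since otherwise $d_g\ge3$. Say $h'(f)=b$, so that $d_{h'}=1$. If $h'(f')=a$, then $d_g\le1$ forces $g(f)=b$ and $g(f')=a$, so $d_{g'}=0$. Otherwise both $g$-labels move toward $a$. ∎

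**Lemma 3.4.** *If $g(f)\in T(a,j)$, then some dual path from $f$ to a boundary face has all its $g$-labels in $T(a,j)$.*

*Proof.* Lengths are positive, so for $h^*$ the subgraph $E_j$ of Lemma 3.1 is exactly a path. The faces whose $h^*$-label is in the branch form one side of this path. They are connected by dual paths, they include a boundary face, and their $g$-labels are in the branch.

Suppose that $K$ is a dual component of $\{f:g(f)\in T(a,j)\}$ with no boundary face. Then $h^*$ maps $K$ outside the branch. So, throughout $K$, the label $h^*$ is $a$ and the label $g$ is the midpoint of $j$. Change $g$ to $a$ on $K$.

Let $f\in K$ and $f'\notin K$ share a vertex. Going around that vertex from $f$, the first face $f''$ outside $K$ has its label outside the branch. Thus $a$ lies between $g(f')$ and one of $g(f),g(f'')$, which gives $d(a,g(f'))\le1$. The change therefore yields a labeling. Every edge leaving $K$ becomes cheaper, contradicting the optimality of $g$. ∎

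### 3.2 A planar Boolean problem

*Strip $j$* is the set of faces that $g$ maps to the midpoint of $j$. Orient the edges of $T$, and give each face $f$ of strip $j$ a *face variable* $y_f$. Let $g_y(f)$ be the point at signed distance $y_f/2$ from the midpoint. For faces in no strip, let $g_y(f)=g(f)$.

A *literal* is a variable or its negative. For an end $a$ of $j$, let $\operatorname{out}(f,a)$ be the literal defined by
$$d(g_y(f),a)=\tfrac12\bigl(1+\operatorname{out}(f,a)\bigr).$$

A *contact* is a vertex $v$ of $G$ incident with at least two strips. The corresponding edges of $T$ are pairwise adjacent, so they share a node $a$, the *center* of the contact.

Ignoring faces in no strip, the corners of each strip are consecutive around $v$. Otherwise four corners would belong, in cyclic order, to strips $j,j',j,j''$ with $j',j''\ne j$. Lemma 3.4 continues these corners to four curves from $v$ to the boundary. The two curves for $j$ meet the other two only at $v$, and chord $j$ separates their ends from the other two ends. Closing each pair outside the disc gives two closed curves that cross exactly once, which is impossible.

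Let $j_1,\dots,j_r$ be the strips in order around $v$. Introduce *gadget variables* $b_1,\dots,b_r,c_1,\dots,c_{r-1}$ for $v$, with the *hard constraints*
$$\operatorname{out}(f,a)\le b_t\quad(f\text{ in strip }j_t\text{ and incident with }v),$$
$$b_t\le c_t\le-b_{t+1}\quad(t<r),\qquad c_t\le c_{t+1}\quad(t<r-1).$$
This is the usual ladder encoding of "at most one". We identify a constraint $\lambda\le\mu$ with $-\mu\le-\lambda$.

Let $H$ be the graph whose vertices are the variables. It has a *hard edge* for each hard constraint. It also has a *soft edge* of length $\ell(e)$ for each edge $e$ of $G$ between two distinct faces of one strip. Merge parallel edges, adding the lengths of soft ones. Put $N=|V(H)|=O(n)$.

The graph $H$ is plane. Draw the face variables and soft edges as in the dual of $G$. Draw each gadget in a small disc around its contact, with the $b_t$ on one side of the path $c_1\cdots c_{r-1}$. Join $b_t$ to its faces through their corners.

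The *slack* of a hard edge $\lambda\le\mu$ is $\mu-\lambda$. The slack of a soft edge $ff'$ is $y_f-y_{f'}$, for a fixed order of its ends. Let $B$ be the matrix for which $By$ is the vector of slacks. An *assignment* is a vector $y\in\{-1,1\}^{V(H)}$ satisfying the hard constraints, and $\operatorname{cost}(y)$ means $\operatorname{cost}(g_y)$.

**Lemma 3.5.** *There is a vector $\alpha$ with $\|\alpha\|_1\le\operatorname{cost}(g)$ such that, whenever $y\in[-1,1]^{V(H)}$ satisfies the hard constraints, $g_y$ is a labeling and*
$$\operatorname{cost}(g_y)=\operatorname{cost}(g)+\langle\alpha,y\rangle+\sum_{e\text{ soft}}\tfrac12\ell(e)\,|(By)_e|.\tag{2}$$
*The minimum cost of an assignment is $\mathrm{OPT}$.*

*Proof.* Let $f,f'$ be neighbors, with $f$ in a strip. The distance between their new labels is:

- $\frac12(1+\operatorname{out}(f,a))$, if $g(f')$ is a node $a$;
- $\frac12|y_f-y_{f'}|$, if they are in the same strip;
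- $1+\frac12(\operatorname{out}(f,a)+\operatorname{out}(f',a))$, if their strips differ and meet at a contact with center $a$.

In the last case the hard constraints imply $\operatorname{out}(f,a)+\operatorname{out}(f',a)\le0$. So $g_y$ is a labeling. Summing over the edges gives (2), and each edge adds at most its cost under $g$ to $\|\alpha\|_1$.

Assignments give integral labelings, so they cost at least OPT. Conversely, $h^*$ determines values of the face variables. At each contact, at most one strip $j_t$ has a face with $\operatorname{out}(f,a)=1$. Take $t=1$ if there is none. Set $b_t$ and $c_t,\dots,c_{r-1}$ to $1$, and the other variables of the gadget to $-1$. This is an assignment of cost OPT. ∎

### 3.3 Improving moves of small diameter

**Lemma 3.6.** *Let $D$ be a planar digraph and $\Delta$ a positive integer. There is a random family of disjoint closed sets, each of zigzag diameter less than $60\Delta$ as measured in $D$, that misses each vertex with probability at most $6/\Delta$.*

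*Proof.* We adapt the argument of [KPR93]. To *chop* a weakly connected digraph $Y$, choose a root, and let the *level* of a vertex be its zigzag distance in $Y$ from the root. Group the levels into bands of $\Delta$ consecutive integers, with a uniformly random offset. Replace $Y$ by the weak components of the subgraphs induced by the bands.

Start from the weak components of $D$, and perform three rounds in which every current piece is chopped. From each final piece, keep the vertices $v$ such that everything reachable from $v$ in $D$ lies in the piece. The kept sets are closed and disjoint. As long as the set reachable from $v$ lies in one piece, it is connected and meets at most three consecutive levels. So each round splits it with probability at most $2/\Delta$.

For the diameter bound, note that a vertex of level $m>0$ is joined to level $m-1$ by a forward or backward directed path that stays in levels $m$ and $m-1$. Stop at the first vertex of level $m-1$ and repeat. This gives a *descending path* to the root. Its levels never increase, and it uses one directed path per level.

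Let $Y_0\supseteq Y_1\supseteq Y_2\supseteq Y_3$ be successive pieces, with $Y_{i+1}$ a component of the band $[m_i,m_i+\Delta)$ of $Y_i$. Suppose that $Y_3$ has diameter at least $60\Delta$ in $D$. Being connected, it contains vertices $z_1,z_2,z_3$ at pairwise distance at least $30\Delta$. These are the initial *anchors*.

For $i=2,1,0$ in turn, let $Z_i$ be the set of vertices of $Y_i$ with level less than $m_i-3\Delta$. From each anchor, follow a descending path in $Y_i$ until just before it enters $Z_i$. Call this path a *tail*, and move the anchor to the first vertex of the tail with level $m_i-2\Delta$.

An anchor moves less than $3\Delta$ in each stage. So the anchors are at least $18\Delta$ apart at the start of every stage, which forces $m_i>8\Delta$. Thus the construction is well defined, and $Z_i$ is nonempty and connected. The sets $Z_i\subseteq Y_i\setminus Y_{i+1}$ are disjoint. Let $A_j$ be the union of the three tails of anchor $j$. It is connected, adjacent to every $Z_i$, and within distance $10\Delta$ of $z_j$. In particular, the sets $A_j$ are disjoint.

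A tail from stage $i$ lies in $Y_i\setminus Z_i$, so it avoids $Z_{i'}$ for $i'\le i$. For $i<2$, its part in $Y_{i+1}$ is an initial segment made of at most $\Delta$ directed paths. In the levels of $Y_{i+1}$, this segment starts at $m_{i+1}-2\Delta$ and so stays in $[m_{i+1}-3\Delta,\,m_{i+1}-\Delta]$. It therefore avoids $Z_{i+1}$ and $Y_{i+2}$, and hence every $Z_{i'}$ with $i'>i$. The sets $A_j$ and $Z_i$ form a $K_{3,3}$ minor, a contradiction. ∎

Let $\sigma$ be an assignment and $y^*$ an optimal assignment. Let $S$ be the set of variables on which they differ. We define a planar digraph $D$ on $S$.

- A hard edge inside $S$ has opposite slacks under $\sigma$ and $y^*$, so both slacks are zero. Write it as $\lambda\le\mu$ with both literals equal to $1$ under $y^*$. Direct it from the variable of $\lambda$ to that of $\mu$.
- A soft edge inside $S$ with zero slack gives arcs in both directions.

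For $U\subseteq S$, let $\sigma^U$ agree with $y^*$ on $U$ and with $\sigma$ elsewhere. From now on, $\Delta=\lceil96/\varepsilon\rceil$.

**Lemma 3.7.** *If $\operatorname{cost}(\sigma)>(1+\varepsilon)\mathrm{OPT}$, then $D$ has a closed set $U$ of zigzag diameter less than $60\Delta$ such that $\sigma^U$ is an assignment and*
$$\operatorname{cost}(\sigma^U)\le\Bigl(1-\frac{\varepsilon}{4N}\Bigr)\operatorname{cost}(\sigma).$$

*Proof.* Let $U$ be any closed set. Closedness ensures that $\sigma^U$ satisfies the hard edges inside $S$. On both ends of any other edge, $\sigma^U$ agrees with one of $\sigma,y^*$. So $\sigma^U$ is an assignment.

For $v\in S$, let $w_v$ be the change that flipping $v$ causes in the linear term of (2) and in the soft edges from $v$ to $V(H)\setminus S$. Flipping $U$ does not increase the cost of any soft edge inside $S$, and flipping all of $S$ leaves those costs unchanged. Hence
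$$\operatorname{cost}(\sigma^U)\le\operatorname{cost}(\sigma)+w(U),\qquad w(S)=\mathrm{OPT}-\operatorname{cost}(\sigma)\le-\tfrac\varepsilon2\operatorname{cost}(\sigma).$$
Each soft edge leaving $S$ is paid for by exactly one of $\sigma,y^*$. Therefore
$$\sum_{v\in S}|w_v|\le2\|\alpha\|_1+\operatorname{cost}(\sigma)+\mathrm{OPT}\le4\operatorname{cost}(\sigma).$$

For the family of Lemma 3.6, the expectation of $\sum_Uw(U)$ is at most
$$w(S)+\frac{24}{\Delta}\operatorname{cost}(\sigma)\le-\frac\varepsilon4\operatorname{cost}(\sigma).$$
The family has at most $N$ nonempty sets, so some outcome contains the required set. ∎

## 4 Algorithmic toolbox

The set $U$ may have many vertices, and the digraph $D$ is unknown to the algorithm. This section provides two tools for finding an equally good move. The first combines partial solutions without checking whether they overlap. The second describes a partial solution by a few group elements.

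### 4.1 Adding slack vectors

Let
$$\Gamma=\mathbb Z^{E(H)}\big/\,2B\,\mathbb Z^{V(H)},$$
and write $[x]$ for the class of a vector $x$. We store classes by representatives. Testing equality amounts to solving an integer linear system, which takes polynomial time. Every assignment $y$ has $[By]=[B\mathbf1]$, where $\mathbf 1$ is the all-ones vector.

**Lemma 4.1.** *In polynomial time, one can compute a nonnegative subadditive function $\kappa(x)=\sum_e\kappa_e(x_e)$, with $\kappa_e(0)=0$, such that:*

1. *every assignment $y$ has $\operatorname{cost}(y)=\operatorname{cost}(g)+\kappa(By)$;*
2. *from any $x$ with $[x]=[B\mathbf1]$ and $\kappa(x)<\infty$, one can compute an assignment of cost at most $\operatorname{cost}(g)+\kappa(x)$.*

*Proof.* By (2), the optimality of $g$, and scaling,
$$\langle\alpha,y\rangle+\sum_{e\text{ soft}}\tfrac12\ell(e)|(By)_e|\ge0$$
for every real vector $y$ satisfying the hard constraints. Linear programming duality gives a vector $\beta$ with $B^{\mathsf T}\beta=\alpha$, where $\beta_e\ge0$ on hard edges and $|\beta_e|\le\ell(e)/2$ on soft edges.

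For a soft edge, let $\kappa_e(z)=\beta_ez+\ell(e)|z|/2$. For a hard edge, let $\kappa_e(z)=\beta_ez$ if $z\ge0$ and $\kappa_e(z)=\infty$ otherwise. These functions are nonnegative, subadditive and positively homogeneous. Property 1 follows from (2).

For property 2, solve $x=By'$ with all entries of $y'$ odd, and let $y=\operatorname{sign}(y')$. Each slack is a sum of two literals. If they have opposite signs under $y'$, then $(By)_e=0$. Otherwise $(By)_e=\pm2$ has the sign of $x_e$, and $|x_e|\ge2$. In both cases $\kappa_e((By)_e)\le\kappa_e(x_e)$. So $y$ is an assignment of the required cost. ∎

### 4.2 Signatures of walks

Assume $N\ge3$, since smaller instances can be solved by inspection. Extend $H$ to a plane triangulation $H^+$ on the same vertices. The new edges carry no slack. Assign each edge of $H$ to one incident bounded triangle. For a triangle $F$, let $x|_F$ be the vector obtained from $x$ by zeroing all coordinates not assigned to $F$.

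A *marked walk* is a walk in $H^+$ with a value $\pm1$ at each position. The next lemma expresses the slack inside a cycle as a sum along the cycle. Park and Phillips used this device for weights on faces [PP93].

**Lemma 4.2.** *In polynomial time, one can give each marked directed edge a signature $\omega\in\Gamma$, negated by reversal, with the following property. Define the signature of a marked walk by summation. Then every counterclockwise simple cycle $C$, marked by any $y\in\{-1,1\}^{V(H)}$, satisfies*
$$\omega(C)=\sum_{F\text{ inside }C}\bigl[(By)|_F\bigr].\tag{3}$$

*Proof.* Choose an antisymmetric function $\phi$ on directed edges whose sum around each bounded triangle $F$ is $[(B\mathbf1)|_F]$. To do so, set $\phi=0$ on a spanning tree and solve for the other edges from the leaves of the complementary dual tree.

Let $B_v$ be column $v$ of $B$. Choose $\psi(v,e)\in\Gamma$ for the edges $e$ at $v$ so that
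$$\psi(v,e')-\psi(v,e)=-[2B_v|_F]$$
whenever the boundary of a triangle $F$, traversed with $F$ on the left, enters $v$ by $e$ and leaves by $e'$. These equations are consistent, because their right sides sum to $-[2B_v]=0$.

Put $u_v=(1-y_v)/2$. Give the edge $e$, directed from $v$ to $v'$, the signature
$$\phi(v\to v')+u_v\psi(v,e)-u_{v'}\psi(v',e).$$
The sum around a bounded triangle $F$ is $[(B\mathbf1)|_F]-\sum_vu_v[2B_v|_F]=[(By)|_F]$. Summing over the triangles inside $C$ proves (3). ∎

A *rigid walk* is a sequence of literals in which each consecutive pair $(\lambda,\mu)$ either forms a hard constraint $\lambda\le\mu$, or equals $\pm(y_f,y_{f'})$ for a soft edge $ff'$. We view it as a walk in $H$, marked so that all its literals equal $1$.

A rigid walk that passes through a gadget, entering from a face $f$ of strip $j_t$, takes one of the routes
$$\begin{aligned}
&\operatorname{out}(f,a),\ b_t,\ c_t,\dots,c_{t'-1},\ -b_{t'},\ -\operatorname{out}(f',a)&&(t'>t),\\
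&\operatorname{out}(f,a),\ b_t,\ -c_{t-1},\dots,-c_{t'},\ -b_{t'},\ -\operatorname{out}(f',a)&&(t'<t),
\end{aligned}\tag{4}$$
where $f'$ is in strip $j_{t'}$. Call a rigid walk *local* if it has a gadget variable at one end and no face variable in its interior. A local walk is determined by its first and last literals.

**Lemma 4.3.** *The signature of a rigid walk between face variables depends only on its first and last literals.*

*Proof.* Setting a literal of a face in strip $j$ to $1$ selects one end of $j$ as its label. Associate with the literal the edge $j$, oriented away from that end.

A soft step preserves this oriented edge. A passage (4) replaces an edge pointing into the center $a$ by a different edge pointing out of $a$. So a rigid walk traces a non-backtracking walk in $T$. This is an oriented path $Q$, and it is determined by the first and last literals.

Define a marked set $W$ of variables from $Q$ alone. It contains all faces in the strips of $Q$, marked according to the orientation of $Q$. At each contact where two consecutive strips of $Q$ meet, it also contains the gadget variables on the route (4) between these strips, marked as in (4). Every rigid walk with the given ends lies in the induced subgraph $H[W]$ and agrees with these marks. Every edge of $H[W]$ has zero slack.

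We claim that every variable outside $W$ can be joined to the boundary of the disc by a curve that avoids $H[W]$.

First take a face in a strip $j$ that is not on $Q$. Let $a$ be the end of $j$ nearer to $Q$. The branch $T(a,j)$ is disjoint from $Q$, so the dual path given by Lemma 3.4 visits no face of $W$. It yields the required curve.

For a gadget variable outside $W$, it suffices to reach such a face in $H-W$. If the gadget is disjoint from $W$, this is possible because the gadget is connected and at most one of its strips is on $Q$. Otherwise, let $j_t,j_{t'}$ be its two strips on $Q$, named so that $t<t'$. Each $b_i$ outside $W$ is adjacent to a face of strip $j_i$, which is not on $Q$. Each $c_i$ outside $W$ is adjacent to such a variable, namely $b_i$ if $i<t$ and $b_{i+1}$ if $i\ge t'$. This proves the claim.

It follows that a simple cycle of $H[W]$ encloses only variables of $W$. All edges of $H$ on or inside the cycle thus have zero slack, so its signature is zero by (3). Hence every closed walk in $H[W]$ has signature zero, and any two walks in $H[W]$ with the same ends have the same signature. ∎

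## 5 A polynomial time approximation scheme

We maintain an assignment $\sigma$ and repeatedly improve it by dynamic programming.

### 5.1 Dynamic programming table

Fix a spanning tree $R$ of $H^+$. Let $\Omega\subseteq\Gamma$ consist of the following elements and their negatives:

- zero, and the classes $[2\chi_e]$, where $\chi_e$ is the unit vector of an edge $e$ of $H$;
- the signatures of single edges of $H^+$, with all possible marks;
- the signatures of paths of $R$, marked by $\sigma$;
- the signatures of local rigid walks and of rigid walks between face variables.

By Lemma 4.3, $|\Omega|=O(N^2)$, and we can compute $\Omega$ by finding one rigid walk for each pair of literals that has one. Write $m\Omega$ for the set of sums of $m$ elements of $\Omega$. Splitting a rigid walk at its first and last face variables shows that its signature is in $3\Omega$.

Let $M=6000\Delta$. The table has an entry $X[\gamma]$ for each $\gamma\in M\Omega$. An entry is either empty or holds a vector of class $\gamma$. When we *offer* a vector $x$ with $[x]\in M\Omega$, it replaces $X[[x]]$ if that entry is empty or has a larger value of $\kappa$.

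**Base case.** Offer $0$ and all vectors $\pm2\chi_e$.

**Non-base case.** Perform $12N$ rounds. In each round, offer the sum of every two entries from the previous round.

**Output.** Apply Lemma 4.1(2) to the entry of class $[B\mathbf1]$, provided it exists and has finite $\kappa$-value.

The largest absolute value of a coordinate at most doubles in a round. So all vectors have polynomial bit length, and the program takes $n^{O(1/\varepsilon)}L^{O(1)}$ time.

### 5.2 Dynamic programming tree

The tree in the next lemma is used only in the analysis. It gives an order in which the table can assemble the improving move.

**Lemma 5.1.** *Let $U$ be as in Lemma 3.7, and let $m=840\Delta+2$. Then $H^+$ has a rooted spanning tree in which every path from the root, marked by $\sigma^U$, has its signature in $m\Omega$.*

*Proof.* Start with a root in $U$, and repeat the following step $60\Delta$ times. Attach all new vertices reachable in $D$ from the current tree, using a forest directed away from it. Then attach all new vertices that can reach the current tree, using a forest directed toward it. The resulting tree contains $U$. Each of its root paths consists of at most $120\Delta$ forward or backward directed paths of $D$.

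Since $U$ is closed, a directed path of $D$ consists of a part outside $U$, at most one further edge, and a part inside $U$. The part inside $U$ is marked by $y^*$, so it is rigid by the definition of $D$. The part outside $U$ has the opposite marks, so its reverse is rigid. The directed path thus has its signature in $7\Omega$.

Finally, root $R$ at the same vertex, and attach every remaining vertex to its parent in $R$. These vertices are outside $U$. So each root path gains at most one edge followed by a path of $R$ marked by $\sigma$. ∎

**Lemma 5.2.** *If $\operatorname{cost}(\sigma)>(1+\varepsilon)\mathrm{OPT}$, the dynamic program returns an assignment of cost at most $(1-\varepsilon/(4N))\operatorname{cost}(\sigma)$.*

*Proof.* Let $y=\sigma^U$, and take the tree of Lemma 5.1. The edges outside it form a spanning tree of the dual of $H^+$, which we root at the unbounded triangle. For each triangle $F$, let $x_F$ be the sum of $(By)|_{F'}$ over the triangles $F'$ in the subtree of $F$. At the root, $x_F=By$.

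For bounded $F$, this subtree is the interior of a fundamental cycle. The signature of that cycle is a signed sum of the signatures of two root paths and one edge. By (3), $[x_F]\in(2m+1)\Omega$.

Every $x_F$ is the sum of at most three vectors belonging to its children and at most three vectors $\pm2\chi_e$. These summands have disjoint supports, so their $\kappa$-values add up to $\kappa(x_F)$. Every partial sum has its class in $(6m+6)\Omega\subseteq M\Omega$.

Suppose the table holds, for each summand, a vector of the same class and no greater $\kappa$-value. By subadditivity, six more rounds produce such a vector for $x_F$. There are fewer than $2N$ triangles. By induction, the final entry of class $[By]=[B\mathbf1]$ has $\kappa$-value at most $\kappa(By)$. By Lemma 4.1, the output costs at most $\operatorname{cost}(\sigma^U)$, and Lemma 3.7 gives the bound. ∎

### 5.3 Overall running time

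*Proof of Theorem 1.1.* Compute $g$ and $H$, and find an initial assignment by solving the hard constraints as a 2-SAT instance. If there is no labeling or no assignment, then there is no solution, by Lemmas 3.1 and 3.5.

Otherwise, rerun the dynamic program for as long as it multiplies the cost by at most $1-\varepsilon/(4N)$. By Lemma 5.2, the final assignment costs at most $(1+\varepsilon)\mathrm{OPT}$. Lemma 3.1 converts it to a solution.

The cost always lies between the shortest edge length and the total edge length. So the number of runs is polynomial in $L$ and $1/\varepsilon$, and the total time is $n^{O(1/\varepsilon)}L^{O(1)}$. ∎

## 6 Terminals on several faces

Let $p\ge2$. Draw $G$ on a sphere $\Sigma$ with $p$ holes, so that it meets the boundary exactly in the terminals and every hole has a terminal. A *pattern* is an isotopy class of $k$ disjoint simple curves joining the pairs. As in [Sch91], we enumerate the patterns.

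Cut $\Sigma$ into a disc along $p-1$ disjoint arcs, chosen to avoid the vertices and to cross the graphs below polynomially often. The disc has $O(p)$ sides, which are alternately *cut sides* and *boundary sides*. We store a curve by its sequence of crossings with the arcs. Its ends and its reduced sequence determine its homotopy class.

**Lemma 6.1.** *In time $n^{O(p^2)}$, one can list:*

1. *patterns that include the pattern of every solution;*
2. *for a given graph of size $O(n)$ drawn in the interior of $\Sigma$, curves that include a homotopic copy of each of its simple paths.*

*Proof.* Call a path of a solution *trivial* if, together with a segment of one boundary side, it bounds a disc of $\Sigma$. Call it *exceptional* if it is not trivial, although its ends are on one boundary side and all terminals between them belong to trivial paths.

The exceptional paths at one side cut off disjoint regions, each containing a hole. So there are $O(p^2)$ exceptional paths, and we guess their terminal pairs. This determines the trivial pairs, by induction on the number of terminals between the two ends. Draw the trivial paths close to their boundary sides and set them aside.

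The remaining paths form disjoint chords in the cut-open disc. An innermost chord with both ends on one cut side can be pushed across that side, which reduces the number of crossings. Eventually every chord joins two distinct sides. Such a diagram is determined by the number of chords between each two sides. We guess these $O(p^2)$ polynomially bounded numbers and discard the guesses that do not give a pattern.

For part 2, guess the ends of the path, make a small hole at each end, and apply the same argument. ∎

*Proof of Theorem 1.2.* We run the following algorithm for every listed pattern and return the shortest solution found. A run is abandoned if a step fails or the time bound is exceeded. It suffices to analyze the pattern of an optimal solution.

**Labelings.** Lift $G$ and the pattern to the universal cover $\widetilde\Sigma$. The lifted curves are disjoint and each separates $\widetilde\Sigma$. They take the place of the chords and define an infinite tree $T$. The deck group acts on $T$, and only the identity fixes an edge.

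For a boundary face $f$, define $T_f$ as before. For any other face $f$, apply Lemma 6.1(2) to the dual of $G$, and lift the listed curves so that they start at $f$. Let $T_f$ be the subtree spanned by the nodes of the boundary faces at which these lifts end.

We consider only labelings that commute with the deck group. Costs count one lift of each edge. All data then lie in a subtree of $T$ of size $n^{O(p^2)}$. This subtree can be computed from the crossing sequences, because a lifted chord separates two boundary points exactly when a curve between them crosses it an odd number of times.

**Lemma 3.1.** A solution with our pattern gives a labeling as before. To see that its labels are allowed, join each face of $G$ to a boundary face by a simple dual path that crosses no path of the solution. The two ends of any lift of this dual path have the same label.

Conversely, $E_j$ contains at most one lift of each edge of $G$, because only the identity fixes $j$. So $E_j$ is finite and contains a path between the ends of chord $j$. Choose such a path for one edge $j$ in each orbit, and take all translates. These paths are pairwise disjoint, so they project to a solution of length at most the cost of the labeling.

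**Lemmas 3.2 and 3.3.** The linear program has one distribution for each orbit of faces. Barycenters, rounding, and the moves in Lemma 3.3 all commute with the deck group. The proofs are unchanged, with sums taken over orbits.

**Lemma 3.4.** Relabel all translates of $K$ at once. They are disjoint, because their $g$-labels are distinct. Two neighbors that are both relabeled receive their $h^*$-labels, so their constraint holds. If an edge joins two different translates, each old label is outside the branch of the other. Both labels then move to the node between them, so this edge also becomes cheaper. The other cases are as before.

**The Boolean problem.** The argument that strips are consecutive at a contact takes place in a compact subdisc of $\widetilde\Sigma$, so it still applies. Construct the graph $\widetilde H$ of Section 3.2, making the same choices throughout each orbit. Let $H$ be its quotient, drawn in $\Sigma$. A strip contains at most one face from each orbit, so $H$ is simple. Lemma 3.5 holds for $H$ with the same proof.

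Triangulate $H$ on the sphere, avoiding the holes, and let a triangle containing a hole be the unbounded one. Lemmas 3.7, 4.1 and 4.2 apply to this plane graph as they stand.

**Lemma 4.3.** Consider two rigid walks between face variables that have the same end literals and are homotopic in $\Sigma$. They lift to walks in $\widetilde H$ with the same ends. Define $W$ in $\widetilde H$ as before.

A simple cycle of $\widetilde H[W]$ bounds a disc in $\widetilde\Sigma$, tiled by lifts of triangles that contain no hole. Every variable outside $W$ is joined to the boundary while avoiding $\widetilde H[W]$, so the disc contains only variables of $W$. Applying (3) to each of its triangles shows that the cycle has signature zero. Hence the two walks have the same signature.

**The dynamic program.** Lemma 5.1 uses only rigid walks that are simple paths of $H$. List homotopy classes for $H$ by Lemma 6.1(2). From each starting literal, search along rigid steps through states consisting of a current literal and a listed class. Prefixes of simple paths are simple. So, for each rigid simple path, the search finds a homotopic rigid walk with the same end literals.

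Use the signatures of these walks in the definition of $\Omega$. Then $|\Omega|=n^{O(p^2)}$, and the proofs in Section 5 are unchanged. The table has $n^{O(p^2/\varepsilon)}$ entries and there are $n^{O(p^2)}$ patterns, which gives the stated running time. ∎
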